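\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
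\DeclareMathOperator{\rk}{rk}
\title{Classification of quantum groups over $\C[[\hbar]]$\\ and symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-triangular quantum groups over a simple complex Lie algebra $\g$ up to isomorphism over $\C[[\hbar]]$, rather than over its field of fractions. They are graded by their depth $\nu$, the order of vanishing of the right-hand side of the modified Yang--Baxter equation. For $\nu\le 1$ we give a complete explicit list for every $\g$. In depth one it refines the Belavin--Drinfeld list by a cocharacter and an automorphism of a Levi subalgebra, and the classical limits are carried by parabolically induced symmetric subalgebras. For every $\nu\ge2$ we give complete invariants: a double coset in a finite-dimensional group, subject to a quasi-Frobenius condition. With the generic fibre fixed, there are no moduli for $\nu\le1$ and fewer than $\rk\g$ moduli for $\nu=2$. For each $\nu\geq3$ the number of moduli for $sl(n)$ can be quadratic in $n$.
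\end{abstract}

\section{Introduction}

The theory of quantum groups began with the deformation of $U(sl(2))$ found by Kulish and Reshetikhin \cite{KR}, which Drinfeld \cite{D} and Jimbo \cite{Jim} extended to all simple Lie algebras. Put $\OO=\C[[\hbar]]$ and $\K=\C((\hbar))$, and fix a simple complex Lie algebra $\g$ with adjoint group $G$. By a quantum group we mean a topologically free Hopf algebra over $\OO$ whose reduction modulo $\hbar$ is $U(\g)$. We are concerned with the classification of these Hopf algebras up to isomorphism.

Etingof and Kazhdan \cite{EK1}, \cite[Theorem 2.1]{EK2} turned this into a problem of linear algebra. By their equivalence of categories, isomorphism classes of quantum groups correspond to isomorphism classes of Lie bialgebra structures on $\g(\OO)=\g\otimes\OO$ that vanish modulo $\hbar$.

Kadets, Karolinsky, Pop and Stolin \cite{KKPS} attacked the latter problem by extending scalars to $\K$. The classical double is then $\g\otimes\K[\varepsilon]$, $\g\otimes(\K\oplus\K)$ or $\g\otimes\K[\sqrt\hbar]$; these are their Cases I, II and III. Case I is the triangular one and amounts to the study of quasi-Frobenius subalgebras. For the other two they introduced Belavin--Drinfeld cohomologies. The classification over $\K$ in Cases II and III was completed in \cite{PS} and \cite{KPS} by means of Galois cohomology.

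The passage to $\K$ forgets the lattice $\g(\OO)$, and many non-isomorphic quantum groups have the same generic fibre. In \cite{KPS} they are described by double cosets in the infinite-dimensional group $G(\K)$. These are related there to orders for $sl(n)$ and examined in detail for $sl(2)$ and $sl(3)$. We know of no explicit list, and of no count of parameters, for a general $\g$. The purpose of this paper is to carry out the classification over $\OO$.

A nonzero cobracket on $\g(\OO)$ is a scalar multiple of one given by a skew-symmetric operator $R\not\equiv0\pmod\hbar$ that solves the modified Yang--Baxter equation with some constant $c\in\OO$. We call the order of vanishing $\nu$ of $c$ the \emph{depth}. Cases I, II and III correspond to infinite, even and odd depth. When $\nu>0$, the reduction of $R$ is a triangular $r$-matrix, so these quantum groups connect Cases II and III with Case I.

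Our main result, Theorem \ref{small}, lists all structures of depth $0$ and $1$. A structure of depth $0$ is given by an admissible triple $(\Gamma_1,\Gamma_2,\tau)$, an integral continuous parameter, and a dominant coweight of the semisimple subalgebra $\m$ with simple roots $\Gamma_1$. Depth $1$ is the first depth in Case III. Here the triple must be symmetric, and the coweight is replaced by a conjugacy class of pairs $(\lambda,\theta)$, where $\lambda$ is a cocharacter and $\theta$ is an automorphism of $\m$ in a prescribed outer class with
\[
\theta\lambda\theta^{-1}=\lambda^{-1},\qquad \theta^2=\lambda(-1).
\]
Every such collection of data occurs, and it occurs exactly once. For $\lambda=1$ the new invariant is an involution of $\m$, that is, a symmetric pair. The reductions modulo $\hbar$ of all these structures are boundary solutions of the Yang--Baxter equation in the sense of Gerstenhaber and Giaquinto \cite{GG}, and we determine their carriers.

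For $\nu\ge2$, Theorem \ref{general} shows that one more invariant suffices. It is a double coset in a finite-dimensional algebraic group. Each double coset defines a subalgebra $\f\subset\g$ and a class in $H^2(\f)$, and it comes from a quantum group of depth $\nu$ exactly when $\f\neq0$ and this class contains a non-degenerate cocycle. For $\nu=2$ the subalgebra $\f$ is the stabilizer of a Poisson homogeneous space, in the setting of \cite{D2}, \cite{Ka}, \cite{EL}.

Finally, we count parameters when the generic fibre is fixed. In depth at most $1$ there are none. In depth $2$ there are at most $|\Gamma_1|<\rk\g$, and this bound is attained (Theorem \ref{two}). In every depth $\nu\ge3$ the classification for $sl(n)$ contains that of all configurations of points in projective spaces (Theorem \ref{three}).

Two limitations should be stated. We do not classify the triangular quantum groups. For $\nu\geq2$ we give complete invariants and a criterion for their occurrence, but we do not enumerate the double cosets that satisfy the criterion.

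Two of our tools have close precedents. Normal forms of the kind given in Lemma \ref{normal} appear in the work of Chen and Yi on twisted loop symmetric spaces \cite{CY1}, \cite{CY2}. The functional built from two Kostant cascades in Lemma \ref{cascade} is the one used by Tauvel and Yu \cite{TY}. We prove both lemmas in the form that we need.

\section{Lie bialgebra structures on $\g(\OO)$}

Let $(\cdot,\cdot)$ be the Killing form. By Whitehead's lemma, a Lie bialgebra structure on $\g(\OO)$ is the coboundary of a unique element of $\Lambda^2\g(\OO)$. We view this element as a skew-symmetric operator $R$ and write the cobracket as $dR$. Since $(\Lambda^3\g)^\g$ is one-dimensional, the co-Jacobi identity says that
\begin{equation}\label{mYB}
[Rx,Ry]-R([Rx,y]+[x,Ry])=-c\,[x,y]
\end{equation}
for some $c\in\OO$.

\begin{defn}
For $\nu\ge0$, let $\B_\nu$ be the set of skew-symmetric operators $R$ on $\g(\OO)$ that satisfy \eqref{mYB} with $c=\hbar^\nu$ and are nonzero modulo $\hbar$. Its elements are the \emph{structures of depth $\nu$}. The \emph{generic fibre} of $R$ is its $G(\K)$-orbit.
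\end{defn}

Every unit of $\OO$ is a square. Hence a cobracket with $c\ne0$ equals $a\,dR$, with $a\in\OO$ and $R\in\B_\nu$ for a unique $\nu$, and the pair $(a,R)$ is unique up to a common sign. We also have $\Aut\g(\OO)=G(\OO)\rtimes\Out\g$. The Etingof--Kazhdan equivalence therefore gives the following.

\begin{prop}
Isomorphism classes of quantum groups of depth $\nu<\infty$ correspond bijectively to the orbits of the finite group $\Out\g\times\{\pm1\}$ on
\[
(\hbar\OO\setminus\{0\})\times\B_\nu/G(\OO).
\]
\end{prop}

So our task is to describe $\B_\nu/G(\OO)$. Write $\nu=2N+\eta$ with $\eta\in\{0,1\}$, and put
\[
\A=\OO[\pi],\qquad \LL=\K[\pi],\qquad \pi^2=\hbar^\eta .
\]
Let $\sigma$ be the conjugation $\pi\mapsto-\pi$. For $\eta=0$ we identify $\A$ with $\OO\oplus\OO$ by $\pi\mapsto(1,-1)$. For $\eta=1$ we have $\A=\C[[\pi]]$. Let $Q(x,y)$ be the coefficient of $\pi$ in $(x,y)$. This is an invariant $\K$-bilinear form on $\g(\LL)$, unimodular on $\g(\A)$.

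For a $\K$-subspace $U\subset\g(\LL)$ we write
\[
U^\circ=U\cap\g(\A),\qquad \overline U=U^\circ/\hbar U^\circ\subset\g(\A/\hbar).
\]
A Lagrangian subalgebra will always mean a $\K$-subalgebra of $\g(\LL)$ that is Lagrangian for $Q$.

\begin{defn}
The \emph{level} of a Lagrangian subalgebra $W$ is the least $N\ge0$ such that
\begin{equation}\label{level}
\hbar^N\g(\A)\subset\g(\OO)+W^\circ .
\end{equation}
\end{defn}

The level is finite exactly when $W$ is complementary to $\g(\K)$. It is zero exactly when $\g\cap\overline W=0$.

\begin{lem}\label{manin}
The map $R\mapsto W_R=\{Rx+\hbar^N\pi x: x\in\g(\K)\}$ is a $G(\OO)$-equivariant bijection from $\B_\nu$ onto the set of Lagrangian subalgebras of level $N$.
\end{lem}

\begin{proof}
Every complement to $\g(\K)$ has the form $W_R$ for a unique operator $R$ on $\g(\K)$. It is Lagrangian if and only if $R$ is skew-symmetric, and it is a subalgebra if and only if \eqref{mYB} holds with $c=\hbar^\nu$. Condition \eqref{level} says that $R$ preserves $\g(\OO)$. If $N\ge1$, then $R\equiv0\pmod\hbar$ says that \eqref{level} holds with $N-1$ in place of $N$. If $N=0$, then $R\not\equiv0\pmod\hbar$ automatically, because $\hbar^2$ does not divide $c$.
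\end{proof}

\section{Lagrangian subalgebras in Cases II and III}

We first classify Lagrangian subalgebras under the larger group $G(\A)$.

Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$, with roots $\Phi$ and simple roots $\Gamma$, and identify $\h$ with $\h^*$. Let $w_0$ be the longest element of the Weyl group and put $s=-w_0$. For $S\subset\Gamma$, write the standard parabolic subalgebra as $\p_S=\m_S\oplus\z_S\oplus\n_S$. Here $\m_S$ is semisimple with Cartan subalgebra $\h_S=\mathrm{Span}\,S$, the space $\z_S$ is the orthogonal complement of $\h_S$ in $\h$, and $\n_S$ is the nilradical. Let $\n_S^-$ be the opposite nilradical and $M_S$ the adjoint group of $\m_S$.

An \emph{admissible triple} is an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ such that no non-empty subset of $\Gamma_1$ is $\tau$-stable. It extends to an isomorphism $\tau:\m_{\Gamma_1}\to\m_{\Gamma_2}$. The support of a $\tau$-fixed vector is $\tau$-stable, so
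\begin{equation}\label{nofix}
x\in\h_{\Gamma_1},\quad \tau x=x\quad\Longrightarrow\quad x=0 .
\end{equation}
Put $\ft_\tau=\{x\in\h:\alpha(x)=(\tau\alpha)(x)\text{ for all }\alpha\in\Gamma_1\}$ and
\[
I_\tau=(\n_{\Gamma_1}\oplus\n^-_{\Gamma_2})\oplus\{(x,\tau x):x\in\m_{\Gamma_1}\}\subset\g\oplus\g .
\]

We use the theorem of Belavin and Drinfeld \cite{BD} in the following form; see also \cite{ES}, \cite{EL}. Over an algebraically closed field of characteristic zero, every Lagrangian subalgebra of $\g\oplus\g$ complementary to the diagonal is conjugate, under the diagonal copy of $G$, to $I_\tau\oplus V$. Here $\tau$ is admissible and $V$ is a Lagrangian subspace of $\z_{\Gamma_1}\oplus\z_{\Gamma_2}=I_\tau^\perp/I_\tau$. The diagonal meets $I_\tau$ in $0$, and it meets $I_\tau^\perp$ in $\ft_\tau$.

\begin{defn}
An admissible triple is \emph{symmetric} if $s\Gamma_1=\Gamma_2$ and $s\tau=\tau^{-1}s$. In this case $\iota=s\tau$ is an involution of $S=\Gamma_1$. A \emph{$\tau$-pair} consists of a cocharacter $\lambda:\C^*\to M_S$ and an element $\theta\in\Aut\m_S$ such that
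\[
\theta\lambda(z)\theta^{-1}=\lambda(z)^{-1},\qquad \theta^2=\lambda(-1),
\]
and $\theta$ has the same outer class as an automorphism acting on $\h_S$ by $-\iota$.
\end{defn}

The symmetry condition is the one found in \cite{KKPS}, \cite{KPS}. It implies that $\ft_\tau$ is stable under $w_0$. For a $\tau$-pair, $\varphi_{\lambda,\theta}=\lambda(\pi)\theta\sigma$ is a semilinear involution of $\m_S(\LL)$ when $\eta=1$.

\begin{lem}\label{normal}
Let $\eta=1$ and let $\tau$ be symmetric. Let $\varphi=a\sigma$ be a semilinear involution of the Lie algebra $\m_S(\LL)$, with $a$ in the outer class of $-\iota$. Then $\varphi$ is $M_S(\A)$-conjugate to $\varphi_{\lambda,\theta}$ for a $\tau$-pair $(\lambda,\theta)$, which is unique up to $M_S$-conjugacy.
\end{lem}

\begin{proof}
By the Cartan decomposition we may assume that $a=\lambda(\pi)k$, where $k$ is an automorphism of $\m_S(\A)$. Put $k'=\lambda(\pi)k\lambda(\pi)$. The equation $\varphi^2=1$ reads
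\begin{equation}\label{kk}
k'\,\lambda(-1)\,\sigma(k)=1,
\end{equation}
so $k'$ is integral too.

Let $\m_S=\bigoplus\m_i$ be the grading defined by $\lambda$, and let $k_{il}$ be the block of $k$ from $\m_l$ to $\m_i$. Then $k'_{il}=\pi^{i+l}k_{il}$. Hence the reductions $k_0$ and $k_0'$ modulo $\pi$ have nonzero blocks only for $i+l\ge0$ and $i+l\le0$ respectively. Their blocks with $i+l=0$ agree and form the operator
\[
\theta=\lim_{z\to0}\lambda(z)k_0\lambda(z).
\]
It is a Lie algebra endomorphism that reverses the grading. The diagonal blocks of \eqref{kk} give $\theta^2=\lambda(-1)$. Thus $\theta$ is an automorphism, in the same component of $\Aut\m_S$ as $k_0$, and $(\lambda,\theta)$ is a $\tau$-pair.

Let $\varphi_0=\varphi_{\lambda,\theta}$ and $u=\varphi\varphi_0=k'\theta^{-1}$. The reduction of $u$ is block unitriangular. So $u^{1/2}=\exp(\frac12\log u)$ converges and lies in $M_S(\A)$. Since $\varphi_0u\varphi_0=u^{-1}$, we get $u^{1/2}\varphi_0u^{-1/2}=u\varphi_0=\varphi$.

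Now suppose that $g\in M_S(\A)$ conjugates $\varphi_{\lambda,\theta}$ to $\varphi_{\lambda',\theta'}$. By uniqueness in the Cartan decomposition we may assume that $\lambda'=\lambda$. Then $g'=\lambda(\pi)^{-1}g\lambda(\pi)$ satisfies $g'\theta=\theta'\sigma(g)$, so it is integral. The reductions of $g$ and $g'$ are therefore block triangular, with a common block diagonal part $g_0\in M_S$. This element commutes with $\lambda$, and the antidiagonal blocks of the last equation give $g_0\theta=\theta'g_0$.
\end{proof}

\begin{defn}\label{datum}
A \emph{datum} $D$ consists of discrete invariants and a continuous parameter $V$.

(i) For $\eta=0$ the discrete invariants are an admissible triple and a dominant cocharacter $\lambda$ of $M_{\Gamma_1}$. We put
\[
I=(\n_{\Gamma_1}(\K)\oplus\n^-_{\Gamma_2}(\K))\oplus\{(x,\tau\lambda(\hbar)x):x\in\m_{\Gamma_1}(\K)\}
\]
and $Z=\z_{\Gamma_1}(\K)\oplus\z_{\Gamma_2}(\K)$. We let $\Lambda$ be the projection to $Z$ of the diagonal copy of $\ft_\tau(\K)$.

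(ii) For $\eta=1$ the discrete invariants are a symmetric admissible triple and an $M_S$-conjugacy class of $\tau$-pairs. Choosing a representative, we put
\[
I=\n_S(\LL)\oplus\{x\in\m_S(\LL):\varphi_{\lambda,\theta}(x)=x\}
\]
and $Z=\z_S(\LL)$. We let $\Lambda$ be the projection to $Z$ of $\{x\in\ft_\tau(\LL):\sigma x=w_0x\}$.

In both cases $V$ is a Lagrangian complement to $\Lambda$ in $Z$, and we put $W_D=I\oplus V$. The datum is \emph{integral} if $Z^\circ=\Lambda^\circ\oplus V^\circ$.
\end{defn}

Since $\iota$ is an isometry, $\theta$ preserves the restriction of the Killing form of $\g$. So in both cases $I$ is isotropic, $I^\perp=I\oplus Z$, and $W_D$ is a Lagrangian subalgebra. The space $\Lambda$ is Lagrangian in $Z$ and has dimension $k=|\Gamma|-|\Gamma_1|$. The integral parameters $V$ form a torsor under the exterior square of $\Lambda^\circ$, which is a free $\OO$-module of rank $k(k-1)/2$.

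\begin{prop}\label{GA}
(i) Every Lagrangian subalgebra complementary to $\g(\K)$ is $G(\A)$-conjugate to $W_D$ for exactly one datum $D$.

(ii) If $x\in G(\A)$ and $\g(\K)\cap\Ad_xI=0$, then $\Ad_x^{-1}\g(\K)\cap I^\perp$ projects isomorphically onto $\Lambda$.

(iii) Two Lagrangian subalgebras complementary to $\g(\K)$ are $G(\K)$-conjugate if and only if they have the same $\tau$ and $V$.
\end{prop}

\begin{proof}
Identify $\g(\LL)\otimes_\K\overline\K$ with $\g(\overline\K)\oplus\g(\overline\K)$ in such a way that $\g(\K)$ spans the diagonal. For $\eta=1$ this is done by $x\mapsto(x,\sigma x)$.

Let $W$ be complementary to $\g(\K)$, and let $\tau$ be the triple of $W\otimes\overline\K$. The nilpotent elements of the radical of $W\otimes\overline\K$ form the nilradical of a parabolic subalgebra. This parabolic is Galois stable, so it comes from a parabolic subalgebra $\p\subset\g(\LL)$ whose nilradical $\n$ lies in $W$.

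Flag varieties are projective, so an element of $G(\A)$ moves $\p$ to $\p_{\Gamma_1}(\K)\oplus\p^-_{\Gamma_2}(\K)$ if $\eta=0$, and to some $\p_S(\LL)$ if $\eta=1$. Then $W/\n$ is the direct sum of its derived algebra and a Lagrangian subspace $V\subset Z$. The stabilizer of $\p$ in $G(\A)$ acts trivially on $Z=\p/[\p,\p]$. On the semisimple part of $\p/\n$ it induces exactly the inner automorphisms defined over $\A$.

If $\eta=0$, the derived algebra of $W/\n$ is the graph of $\tau a$ for some $a\in M_{\Gamma_1}(\K)$. The Cartan decomposition replaces $a$ by $\lambda(\hbar)$ for a unique dominant $\lambda$.

If $\eta=1$, the derived algebra is a $\K$-form of $\m_S(\LL)$. So it is the set of fixed points of a semilinear involution $a\sigma$, and over $\overline\K$ it becomes $\{(ay,y)\}$. Compare this with the image of $I_\tau$ under a representative of $(1,w_0)$. We find that $S=\Gamma_1=s\Gamma_2$ and that $a^{-1}$ has the outer class of $-s\tau$. Since $a\sigma(a)=1$, this class has order at most two. Hence $(s\tau)^2=1$, the triple is symmetric, and Lemma \ref{normal} applies.

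In both cases the type of $\p$ and the outer class determine $\tau$. This gives the existence and uniqueness in (i), except for the relation between $V$ and $\Lambda$, which will follow from (ii).

In (ii), the projection is injective and its image is Lagrangian in $Z$. If $V'$ is a Lagrangian complement to the image, then $\Ad_x(I\oplus V')$ is complementary to $\g(\K)$. By the previous paragraph its triple is $\tau$. The identification of $\p/[\p,\p]$ with $Z$ does not depend on the element used to move $\p$ to standard position. So the image can be computed over $\overline\K$ for $I_\tau$, where it is the projection of the diagonal copy of $\ft_\tau$. For $\eta=1$ we must first apply $(1,w_0)$, which turns this copy into $\{(y,w_0y):y\in\ft_\tau\}$. In both cases the result is $\Lambda$. It follows that $\Ad_x(I\oplus V)$ is complementary to $\g(\K)$ if and only if $V$ is complementary to $\Lambda$.

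For (iii), we have seen that $\tau$ and $V$ are invariant even under $G(\LL)$. Conversely, subalgebras with the same $\tau$ and $V$ are conjugate under $G(\overline\K)$. Over $\overline\K$, their stabilizer is the subgroup of the maximal torus on which all characters $\alpha-\tau\alpha$ are trivial \cite[Theorems 1 and 2]{KKPS}. These characters are part of a basis of the root lattice, so the stabilizer is a torus. The first Galois cohomology of any torus over $\K$ vanishes \cite[Ch.~III]{Se}, which proves (iii).
\end{proof}

\section{Lie bialgebra structures of arbitrary finite depth}

Fix a datum $D$, and write $W_x=\Ad_xW_D$ for $x\in G(\A)$. It remains to decide which $W_x$ have level $N$, and when two of them are $G(\OO)$-conjugate.

Let $H$ be the stabilizer of $W_D$ in the $\K$-group $\mathrm{Res}_{\LL/\K}G$. An element of $\g(\LL)$ that normalizes $W_D$ lies in $\p$, and its component in the semisimple part of $\p/\n$ lies in $I/\n$. Hence the Lie algebra of $H$ is $I^\perp$.

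The closure of $H$ in $\mathrm{Res}_{\A/\OO}G$ is a flat group scheme whose fibres have characteristic zero. It is therefore smooth. Consequently the image $H_l$ of $H(\K)\cap G(\A)$ in $G(\A/\hbar^l)$ is a complex algebraic group with Lie algebra $(I^\perp)^\circ/\hbar^l$. We put
\[
X_N(D)=G(\OO/\hbar^N)\backslash G(\A/\hbar^N)/H_N .
\]
For $N=0$ this is a single point.

\begin{lem}\label{determ}
If $W_x$ and $W_{x'}$ have level at most $N$, and $x,x'$ have the same image in $X_N(D)$, then $W_x$ and $W_{x'}$ are $G(\OO)$-conjugate.
\end{lem}

\begin{proof}
We may assume that $x\equiv x'\pmod{\hbar^N}$. Let $l=2N+1$, and let $Y$ be the fibre of $G(\A/\hbar^l)\to G(\A/\hbar^N)$ that contains $x$ and $x'$. It is irreducible. The algebraic group
\[
E=\{(g,h)\in G(\OO/\hbar^l)\times H_l:\ gxh^{-1}\equiv x \bmod \hbar^N\}
\]
acts on $Y$. Its Lie algebra consists of the pairs $(y,v)$ with $y\equiv\Ad_xv\pmod{\hbar^N}$. The differential of the orbit map at $x$ sends $(y,v)$ to $y-\Ad_xv\in\hbar^N\g(\A)/\hbar^l\g(\A)$, and it is surjective by \eqref{level}. So the orbit of $x$ is open in $Y$. The same holds for $x'$, and hence the two orbits coincide.

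We may now assume that $x'=ux$, with $u\equiv1\pmod{\hbar^l}$ and $l>2N$. By \eqref{level} we can write $\log u=y+w$ with $y\in\hbar^{l-N}\g(\OO)$ and $w\in\hbar^{l-N}W_x^\circ$. Then
\[
\exp(-y)\,u\,\exp(-w)\equiv1\pmod{\hbar^{2(l-N)}},\qquad 2(l-N)>l .
\]
Repeating this step and passing to the limit, we write $u=gh$, where $g\in G(\OO)$ and $h$ stabilizes $W_x$. Thus $W_{x'}=\Ad_gW_x$.
\end{proof}

Let $N\ge1$ for the rest of this section. Consider all pairs $(y,w)\in\g(\OO)\times W_x^\circ$ with $y\equiv w\pmod{\hbar^N}$. The reductions $\bar y$ of their first components form a subalgebra $\f_x\subset\g$. For two such pairs put
\[
\omega_x(\bar y,\bar y')=\hbar^{-N}Q(w,y')\bmod\hbar .
\]

\begin{lem}\label{crit}
(i) The form $\omega_x$ is a well-defined $2$-cocycle on $\f_x$.

(ii) The level of $W_x$ is $N$ if and only if $\f_x\neq0$ and $\omega_x$ is non-degenerate.

(iii) When $x$ varies in its congruence class modulo $\hbar^N$, the subalgebra $\f_x$ does not change, and $\omega_x$ runs over a full cohomology class in $H^2(\f_x)$.
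\end{lem}

\begin{proof}
Choose bases $(w_i)$ of $W_x^\circ$ and $(y_i)$ of $\g(\OO)$ such that $Q(w_i,y_j)=\delta_{ij}\hbar^{a_i}$, with $0\le a_i\le\infty$. Both lattices are Lagrangian direct summands of the unimodular lattice $\g(\A)$. Hence $y$ occurs in one of our pairs if and only if $Q(W_x^\circ,y)\subset\hbar^N\OO$, and similarly for $w$.

It follows that the $\bar y_i$ with $a_i\ge N$ form a basis of $\f_x$, and so do the $\bar w_i$ with $a_i\ge N$. It also follows that $\omega_x$ is well defined. Its matrix in these two bases is diagonal, with entry $1$ if $a_i=N$ and $0$ if $a_i>N$. On the other hand, $\g(\A)/(\g(\OO)+W_x^\circ)\cong\bigoplus\OO/\hbar^{a_i}$, so the level is $\max a_i$. This proves (ii).

Writing $w=y+\hbar^Nv$, we have $\omega_x(\bar y,\bar y')=Q(v,y')\bmod\hbar$. The terms of order $\hbar^N$ in $Q(w,w')=0$ and $Q([w,w'],w'')=0$ give skew-symmetry and the cocycle identity. This proves (i).

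Replacing $x$ by $\exp(\hbar^N\xi)x$, with $\xi\in\g(\A)$, does not change $\f_x$ and adds $Q(\xi,[\cdot,\cdot])\bmod\hbar$ to $\omega_x$. Every linear functional on $\g$ has the form $Q(\xi,\cdot)\bmod\hbar$, which proves (iii).
\end{proof}

Thus the pair $(\f_x,[\omega_x])$ depends, up to $G$-conjugacy, only on the image of $x$ in $X_N(D)$.

\begin{defn}
A double coset in $X_N(D)$ is \emph{non-degenerate} if $\f_x\ne0$ and the class $[\omega_x]$ contains a non-degenerate cocycle.
\end{defn}

\begin{thm}\label{general}
Let $\nu=2N+\eta\ge2$. There is a one-to-one correspondence between $\B_\nu/G(\OO)$ and the pairs consisting of a datum $D$ and a non-degenerate double coset in $X_N(D)$. The generic fibre is given by the components $\tau$ and $V$ of $D$. If $W_R=W_x$, then $R\bmod\hbar$ is the triangular $r$-matrix of the quasi-Frobenius subalgebra $(\f_x,\omega_x)$.
\end{thm}

\begin{proof}
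Lemma \ref{manin} and Proposition \ref{GA} assign to each orbit a datum and a double coset. This assignment is injective by Lemma \ref{determ}, and its image is described by Lemma \ref{crit}. For $W_R$, the first components of the pairs $(y,w)$ are the elements congruent modulo $\hbar^N$ to some $Rv$ with $v\in\g(\OO)$. So $\f_x$ is the image of $\overline R=R\bmod\hbar$, and $\omega_x(\overline Rv,y)=(v,y)$.
\end{proof}

\section{Lie bialgebra structures of depth zero and one}

For $N=0$, Lemma \ref{determ} shows that a structure is determined by its datum. The difficulty is to prove that all data occur. For this we need a supply of Frobenius subalgebras.

We recall Kostant's cascade \cite{Jo}. Put $\Phi_1=\Phi$. As long as $\Phi_j$ is non-empty, let $\beta_j$ be the highest root of one of its irreducible components, and let $\Phi_{j+1}$ be the set of roots of $\Phi_j$ orthogonal to $\beta_j$. Each $\Phi_j$ is the set of all roots in its linear span. The sets $\Psi_j=\Phi_j^+\setminus\Phi_{j+1}$ partition $\Phi^+$. The set $\Psi_j\setminus\{\beta_j\}$ consists of the roots $\alpha\in\Phi_j$ with $(\alpha,\beta_j^\vee)=1$, and $\alpha\mapsto\beta_j-\alpha$ is an involution of it without fixed points. All other roots of $\Phi_j$, apart from $\beta_j$, have $(\alpha,\beta_j^\vee)\le0$.

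The roots $\beta_j$ are strongly orthogonal, and $w_0$ is the product of their reflections. So the cascade $B=\{\beta_j\}$ is a basis of the fixed space of $s$.

\begin{lem}\label{cascade}
Let $S'\subset\Gamma$, and let $B'$ be the cascade of $\m_{S'}$. Let $\h_2\supset\h_{S'}$ be a subspace of $\h$ such that the elements of $B\sqcup B'$ restrict to a basis of $\h_2^*$. Then the Lie algebra $\h_2\oplus\n^+\oplus(\n^-\cap\m_{S'})$ is Frobenius.
\end{lem}

\begin{proof}
Take the basis formed by root vectors $e_\alpha$ and by the basis $(x_\beta)$ of $\h_2$ dual to $B\sqcup B'$. Let $\xi=\sum_{\beta\in B}e_{-\beta}+\sum_{\gamma\in B'}e_\gamma$. The Pfaffian of the form $(\xi,[\cdot,\cdot])$ is a sum over perfect matchings of the basis. A matching contributes only if the weights of each pair add up to an element of $B\cup(-B')$.

One matching with a nonzero contribution consists of the pairs $\{e_\alpha,e_{\beta_j-\alpha}\}$ and $\{e_{\beta_j},x_{\beta_j}\}$, together with the analogous pairs for $-B'$. We call these pairs standard. We will show that no other matching contributes.

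The total weight of the basis is fixed, and $B\sqcup B'$ is linearly independent. So the number of pairs with a given sum is the same in every contributing matching. Suppose that the pairs with sums $\beta_1,\dots,\beta_{j-1}$ are all the standard ones. They use up $\Psi_1,\dots,\Psi_{j-1}$. A pair with sum $\beta_j$ contains a positive root $\alpha$, which must then lie in $\Phi_j$. The other weight $\beta_j-\alpha$ is $0$ or lies in $\Phi_j$. In the second case both weights pair with $\beta_j^\vee$ to give $1$. In either case the pair is standard, and by counting, all standard pairs with sum $\beta_j$ occur.

By induction, all positive roots are used in standard pairs. The same argument then applies to the negative roots of $\m_{S'}$.
\end{proof}

\begin{lem}\label{exist}
For every choice of discrete invariants there is $x\in G(\A)$ such that $\g\cap\overline{\Ad_xI}=0$.
\end{lem}

\begin{proof}
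Let $\m_{\Gamma_1}=\bigoplus\m_i$ be the grading defined by $\lambda$.

If $\eta=0$, take $x=1$. The space $\overline I$ is spanned by $(\n_{\Gamma_1}+\m_{>0})\oplus(\n^-_{\Gamma_2}+\tau\m_{<0})$ and the graph of $\tau$ on $\m_0$. Let $(y,y)\in\overline I$, with triangular decomposition $y=y_-+y_0+y_+$. Then $y_0=\tau y_0$, so $y_0=0$ by \eqref{nofix}. The component $y_+$ is fixed by the projection to $\m_0$ followed by $\tau$. This operator is nilpotent on $\n^+$, so $y_+=0$. The same argument with $\tau^{-1}$ gives $y_-=0$.

Now let $\eta=1$, so that $\A/\hbar=\C[\varepsilon]$ with $\varepsilon$ the image of $\pi$. We proceed in three steps.

1) \emph{Reduction to a property of a subalgebra of $\g$.} The fixed points of $\varphi_{\lambda,\theta}$ in $\m_S(\A)$ are spanned by $\m_0^\theta(\OO)$, by $\pi\m_0^{-\theta}(\OO)$, and by the elements $y+\pi^i\theta\sigma y$ with $i>0$ and $y\in\m_{-i}(\A)$. Put
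\[
\f_0=\n_S\oplus\m_{<0}\oplus\m_0^\theta ,
\]
and let $\psi$ be the projection to $\m_{-1}$ followed by $\theta$. Then
\begin{equation}\label{Ibar}
\overline I=\{y+\varepsilon\psi(y)+\varepsilon v:\ y\in\f_0,\ v\in(\f_0\oplus\z_S)^\perp\},
\end{equation}
where the orthogonal complement is taken for the Killing form. For $x=\exp(\pi\xi)$ with $\xi\in\g$, the space $\g\cap\overline{\Ad_xI}$ is therefore the kernel of
\[
\f_0\to(\f_0\oplus\z_S)^*,\qquad y\mapsto(\xi,[y,\cdot])+(\psi(y),\cdot).
\]
Since $\xi$ may be multiplied by a large scalar, it is enough to prove the following property.

\smallskip
(P) For some $\xi\in\g$, the map $\f_0\to(\f_0\oplus\z_S)^*$, $y\mapsto(\xi,[y,\cdot])$, is injective.
\smallskip

As a property of a subspace $\f_0\subset\n_S\oplus\m_S$, (P) is open in the Grassmannian and invariant under the Levi subgroup. So it suffices to check it for a limit of conjugates of $\f_0$.

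2) \emph{Degeneration.} The automorphism $\theta$ is an involution of the reductive algebra $\m_0$. Let $\mathfrak a\subset\m_0$ be a maximal toral subalgebra on which $\theta=-1$. It contains the differential of $\lambda$. By \cite{V}, $\theta$ is trivial on the derived algebra of the centralizer of $\mathfrak a$, and every Cartan subalgebra containing $\mathfrak a$ is $\theta$-stable.

Choose a generic cocharacter $\mu$ in $\mathfrak a$ whose weights on $\m_{<0}$ are positive. After conjugating the $\tau$-pair by $M_S$, we may assume that $\mathfrak a\subset\h_S$ and that $\mu$ is dominant. Let $S'$ be the set of roots in $S$ that vanish on $\mu$. Then $\theta$ is trivial on $\m_{S'}$. The space $\m_0^\theta$ is spanned by $\m_{S'}$, by $\h_S^\theta$, and by the elements $y+\theta y$ with $y\in\m_0$ of positive $\mu$-weight. Hence, as $z\to\infty$, the subspace $\mu(z)\f_0$ tends to
\[
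\f_\infty=\h_S^\theta\oplus\n^+\oplus(\n^-\cap\m_{S'}).
\]

Let $w'$ be the longest element of the Weyl group of $S'$. The map $-w'\theta$ preserves the positive roots of $\m_S$, so it is a diagram automorphism. By the condition on the outer class of $\theta$, it equals $\iota$. Thus
\begin{equation}\label{theta}
\theta=1\ \text{ and }\ \iota=-w'\ \text{ on }\h_{S'},\qquad
\theta=-\iota\ \text{ on }\h_S\cap\h_{S'}^\perp .
\end{equation}
In particular, the cascade $B'$ of $\m_{S'}$ is a basis of the fixed space of $\iota$ in $\h_{S'}$.

3) \emph{Use of admissibility.} We claim that evaluation of the roots in $B\sqcup B'$ gives a map $\h_S^\theta\oplus\z_S\to\C^{B\sqcup B'}$ that is surjective, and injective on $\h_S^\theta$.

For surjectivity, let $u\in\mathrm{Span}\,B$ and $u'\in\mathrm{Span}\,B'$, and suppose that $u+u'$ is orthogonal to $\h_S^\theta\oplus\z_S$. Then $u+u'\in\h_S^{-\theta}$. By \eqref{theta} this vector is orthogonal to $\h_{S'}$ and fixed by $\iota$. As $\iota u'=u'$, we get $u\in\h_S$ and $\iota u=u$. Also $su=u$, so $\tau u=s\iota u=u$, and $u=0$ by \eqref{nofix}. Then $u'$ is orthogonal to $\h_{S'}$, so $u'=0$.

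For injectivity, let $y\in\h_S^\theta$ be orthogonal to $B$ and $B'$. Then $sy=-y$. Write $y=y'+y''$ with $y'\in\h_{S'}$ and $y''\perp\h_{S'}$. Orthogonality to $B'$ gives $\iota y'=-y'$, and \eqref{theta} gives $\iota y''=-y''$. So $\tau y=s\iota y=y$, and $y=0$ by \eqref{nofix}.

By the claim there is a subspace $\h_2$, with $\h_S^\theta\subset\h_2\subset\h_S^\theta\oplus\z_S$, to which Lemma \ref{cascade} applies. It gives a Frobenius algebra lying between $\f_\infty$ and $\f_\infty\oplus\z_S$. Hence $\f_\infty$ has property (P).
\end{proof}

\begin{thm}\label{small}
For $\nu\in\{0,1\}$ the orbits of $G(\OO)$ on $\B_\nu$ are in one-to-one correspondence with the integral data. That is:

(i) structures of depth $0$ are classified by an admissible triple, a dominant cocharacter of $M_{\Gamma_1}$ and an integral parameter $V$;

(ii) structures of depth $1$ are classified by a symmetric admissible triple, a conjugacy class of $\tau$-pairs and an integral parameter $V$.

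In both cases $V$ runs over an affine space over $\OO$ of dimension $k(k-1)/2$, where $k=|\Gamma|-|\Gamma_1|$. Two structures have the same generic fibre if and only if they have the same $\tau$ and $V$.
\end{thm}

\begin{proof}
By Lemma \ref{manin}, Proposition \ref{GA} and Lemma \ref{determ}, it remains to show that some $W_x$ has level $0$ if and only if $D$ is integral.

If $W_x$ has level $0$, then $\g\cap\overline{\Ad_xI}=0$. By Lemma \ref{exist}, an $x$ with the latter property exists for every $D$. Fix such an $x$ and put $\g'=\Ad_x^{-1}\g(\K)$. Then $\overline{\g'}\cap\overline I=0$, and therefore $\g'\cap I=0$.

The space $\overline{\g'}\cap\overline I^\perp$ embeds in $\overline I^\perp/\overline I=\overline Z$ as a Lagrangian subspace, so it has dimension $k$. It contains the reduction of $\g'\cap I^\perp$, which also has dimension $k$, so the two are equal. By Proposition \ref{GA}(ii), its image in $\overline Z$ lies in $\overline\Lambda$, and hence equals $\overline\Lambda$. Consequently $\overline{\g'}\cap\overline{W_D}=0$ if and only if $\overline\Lambda\cap\overline V=0$. The last condition says that $D$ is integral.
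\end{proof}

The proof also provides representatives. For an integral datum one can take $W_D$ in depth $0$, and $\Ad_{\exp(\pi\xi)}W_D$ with generic $\xi\in\g$ in depth $1$.

\begin{cor}
Let $R$ be a structure of depth $1$. The carrier of the triangular $r$-matrix $R\bmod\hbar$ is conjugate to
\[
\n_S\oplus\m_{<0}\oplus\m_0^\theta\oplus\z',
\]
where $\z'\subset\z_S$ is the image of $V^\circ$ modulo $\pi$. Thus it is obtained by parabolic induction from the symmetric pair $(\m_0,\m_0^\theta)$, up to a central subspace.
\end{cor}

\begin{proof}
The carrier is the image of $\overline{W_R}$ modulo $\varepsilon$, and we can read it off from \eqref{Ibar}.
\end{proof}

\begin{cor}
If $w_0=-1$, the structures of depth $1$ form a single family, with $\binom{\rk\g}{2}$ parameters in $\OO$, and they are determined by their generic fibres.
\end{cor}

\begin{proof}
A symmetric triple has $\Gamma_1=\Gamma_2$, so it is empty.
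\end{proof}

\begin{ex}
For every $\g$, one structure of depth $1$ with the empty triple has a closed formula. Normalize $(e_\alpha,e_{-\alpha})=1$, and write the skew-symmetric Drinfeld--Jimbo tensor as $r=\sum_jr_j$, where $r_j=\sum_{\alpha\in\Psi_j}e_\alpha\wedge e_{-\alpha}$. The tensor $r_j$ commutes with the $sl(2)$-triples of the roots $\beta_i$, $i\ne j$. For the triple of $\beta_j$ it has weight zero, lies in a sum of trivial and adjoint modules, and is negated by the reflection.

Let $(e,h,f)$ be the sum of all these triples. Then there is an equivariant map $\varrho:sl(2)\to\Lambda^2\g$ with $\varrho(h)=r$. Since $e+\hbar f$ is conjugate to $\pi h$ over $\LL$, the tensor
\[
\varrho(e+\hbar f)=\tfrac12\,(\mathrm{ad}(\hbar f-e))\,r
\]
has depth $1$. For $sl(2)$ it is proportional to $h\wedge e+\hbar f\wedge h$, the structure found in \cite[Example 1]{KKPS}.
\end{ex}

\begin{ex}
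Let $\g=sl(n)$, and let $\tau$ be the Cremmer--Gervais triple $\alpha_i\mapsto\alpha_{i+1}$, $i\le n-2$. It is symmetric, $\m_S=sl(n-1)$, and $\theta$ is inner. As $k=1$, there is only one parameter $V$, so all structures of depth $1$ with this triple have the same generic fibre.

Those with $\lambda=1$ correspond to the decompositions $n-1=p+q$ with $p\ge q\geq0$. The carrier of the classical limit is $(gl(p)\oplus gl(q))\ltimes\C^{n-1}$. For $q=0$ this is the maximal parabolic subalgebra that appears in \cite{GG}. For $n=3$ the complete list consists of these two structures and one more for each $\lambda$ with $\alpha_1(\lambda)=2,4,6,\dots$.
\end{ex}

\section{Moduli in higher depth}

By Theorem \ref{small}, in depth at most $1$ the structures with a given generic fibre form a discrete set. We now show how this changes as the depth grows.

\subsection{Depth two}

Here $X_1(D)$ is the set of orbits of the diagonal subgroup $G$ on $(G\times G)/H_1$. The subalgebra $\f_x$ is the intersection of the diagonal with the Lagrangian subalgebra $\overline{W_x}\subset\g\oplus\g$. So it is the stabilizer of the Poisson homogeneous space that corresponds to $\overline{W_x}$ by \cite{D2}. Orbits of this kind are described by twisted conjugacy classes in Levi subgroups \cite{LY}, \cite{EL}.

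\begin{thm}\label{two}
Let $\nu=2$. For every datum, the set $X_1(D)$ depends on at most $|\Gamma_1|$ parameters. More precisely, in every $G$-stable irreducible locally closed subset of $(G\times G)/H_1$, a generic orbit has codimension at most $|\Gamma_1|$.

The bound is attained by non-degenerate double cosets. For the Cremmer--Gervais triple of $sl(n)$ there is a family of structures of depth $2$, with a common generic fibre, whose $G(\OO)$-orbits depend on $n-2$ parameters.
\end{thm}

\begin{proof}
The Lie algebra $\mathfrak q=\overline I^\perp$ of $H_1$ has dimension $\dim\g+k$. By the description of $\overline I$ in Lemma \ref{exist}, it lies in a parabolic subalgebra $(\mathfrak l\oplus\mathfrak u)\oplus(\mathfrak l'\oplus\mathfrak u')$. If $(y,y')$ is the Levi component of an element of $\mathfrak q$, then $\tau$ maps the component of $y$ in $[\mathfrak l,\mathfrak l]$ to the component of $y'$ in $[\mathfrak l',\mathfrak l']$.

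Let $\cO\subset\g$ be an adjoint orbit, and let $L$ be the Levi subgroup with Lie algebra $\mathfrak l$. The projection of $\cO\cap(\mathfrak l\oplus\mathfrak u)$ to $\mathfrak l$ consists of finitely many $L$-orbits, and
\[
\dim\bigl(\cO\cap(y+\mathfrak u)\bigr)\le\tfrac12(\dim\cO-\dim Ly)\qquad(y\in\mathfrak l).
\]
This is the Lie algebra form of Lusztig's inequality \cite{Lu}. It follows from the corresponding equality for a Borel subalgebra \cite[Theorem 3.3.7]{CG}, applied to $\g$ and to $\mathfrak l$.

The same holds for $\mathfrak l'$. On the projection of $(\cO\times\cO)\cap\mathfrak q$, the element $y$ leaves finitely many choices for $y'$, and the Levi orbits of $y$ and $y'$ have equal dimensions. Hence
\[
\dim\bigl((\cO\times\cO)\cap\mathfrak q\bigr)\le\dim\cO .
\]

Let $P$ be the variety of pairs $(u,xH_1)$ with $u\in\g$ and $\Ad_x^{-1}(u,u)\in\mathfrak q$. Its fibre over a point $u\in\cO$ has dimension at most
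\[
\dim\cO+2(\dim\g-\dim\cO)-\dim\mathfrak q=\dim\g-\dim\cO-k .
\]
The union of the adjoint orbits of dimension $d$ has dimension at most $d+\rk\g$. So $\dim P\le\dim\g+|\Gamma_1|$. On the other hand, an invariant subset in which generic orbits have codimension $d$ gives a subset of $P$ of dimension $\dim\g+d$. This proves the bound.

Now let $\g=sl(n)$ and $S=\{\alpha_1,\dots,\alpha_{n-2}\}$. For a regular diagonal element $t\in PGL(n-1)$, consider the constant Lagrangian subalgebra
\[
W(t)=(\n_S(\K)\oplus\n_S(\K))\oplus\{(y,\Ad_ty):y\in(\m_S\oplus\z_S)(\K)\}.
\]
All these subalgebras are conjugate under $G\times G$ to one $W_D$, which has the Cremmer--Gervais triple and $\lambda=1$. For $W(t)$ we have $\omega=0$ and $\f=\h\oplus\n_S$. This algebra is a direct sum of $n-1$ non-abelian two-dimensional algebras, so it is Frobenius. Thus $W(t)$ defines a non-degenerate double coset. The $G$-orbit of $\overline{W(t)}$ determines the conjugacy class of $t$, and these classes depend on $n-2$ parameters.
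\end{proof}

For example, if the triple is empty, then $H_1$ is a Borel subgroup of $G\times G$. In that case the number of structures of depth $2$ with a given generic fibre is at most the order of the Weyl group.

\subsection{Depth at least three}

For $\nu=3$ the group $G(\A/\hbar)$ is $G(\C[\varepsilon])$, whose Lie algebra is the double of Case I. From this depth on, no bound in terms of a multiple of the rank holds.

\begin{thm}\label{three}
Let $\nu\ge3$ and $m\geq d\geq1$. Put $n=m+2$ if $\nu$ is even, and $n=2m+2$ if $\nu$ is odd. The set of projective equivalence classes of ordered $m$-tuples of points spanning $\mathbb P^{d-1}(\C)$ embeds in the set of $G(\OO)$-orbits of structures of depth $\nu$ on $sl(n,\OO)$ with one fixed generic fibre. In particular, for $d<m$ these orbits depend on at least $(d-1)(m-d-1)$ parameters.
\end{thm}

\begin{proof}
Let $p_1,\dots,p_n$ be a complete ordered system of orthogonal idempotents of rank one, and put
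\[
\varpi=\sum_{a<b}(p_a\otimes p_b-p_b\otimes p_a).
\]
Identify $A\otimes A'$ with the operator $X\mapsto AXA'$. Then $\varpi$ is the Drinfeld--Jimbo solution of \eqref{mYB} with $c=1$. Let $R=\hbar^N\varpi$ for even $\nu$, and $R=\hbar^N\pi\varpi$ for odd $\nu$. In the odd case we will choose the $p_a$ so that $R$ is defined over $\K$.

A lattice $\cL\subset\K^n$ defines a structure of depth $\nu$ on $sl(\cL)\cong sl(n,\OO)$ if and only if $R$, viewed as an operator on $\K^n\otimes\K^n$, preserves $\cL\otimes\cL$ and is nonzero modulo $\hbar$. By \cite[Theorem 1]{KKPS}, two lattices give the same orbit if and only if they differ by an element of $GL(n,\K)$ that commutes with all $p_a$.

Let $U\subset\C^m$ be a $d$-dimensional subspace not contained in a coordinate hyperplane.

\textit{Case 1: $\nu=2N$, $N\ge2$.} Let the $p_a$ be the coordinate projections, and let $\cL=\cL_U\oplus\cL'\subset\K^m\oplus\K^2$, where
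\[
\cL_U=\{y\in\OO^m:y\bmod\hbar\in U\},\qquad \cL'=\OO(1,1)+\OO(0,\hbar^N).
\]
The operator $R$ preserves $\cL_U\otimes\cL_U$, because $\hbar\OO^m\subset\cL_U\subset\OO^m$. On the two mixed summands $\varpi=\pm1$. On $\cL'\otimes\cL'$ we have $\varpi=p_{m+1}\otimes1-1\otimes p_{m+1}$. The operator $\hbar^Np_{m+1}$ preserves $\cL'$ and is not scalar modulo $\hbar$. So the depth is exactly $\nu$.

\textit{Case 2: $\nu=2N+1$, $N\ge1$.} Identify $\K^n$ with $\LL^{m+1}$, and number the factors $0,\dots,m$. Let $q_a$ be the projection to the $a$-th factor, and let $J_a$ be $q_a$ followed by multiplication by $\pi$. After extending scalars to $\LL$, take the idempotents $p_a^\pm=\frac12(q_a\pm\pi^{-1}J_a)$ in the order $p_0^+,\dots,p_m^+,p_m^-,\dots,p_0^-$. Then
\[
\pi\varpi=\sum_{a<b}(J_a\otimes q_b-q_b\otimes J_a)+\frac12\sum_a(J_a\otimes q_a-q_a\otimes J_a),
\]
which is defined over $\K$. Let $\cL=\cL'\oplus\cL_U\subset\LL\oplus\LL^m$, where
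\[
\cL'=\OO+\OO\hbar^N\pi,\qquad \cL_U=\{y\in\A^m:y\bmod\pi\in U\}.
\]
For $a,b\ge1$, the operator $\hbar J_a\otimes q_b$ maps $\A^m\otimes\A^m$ into $\pi\A^m\otimes\hbar\A^m\subset\cL_U\otimes\cL_U$. So $R$ preserves $\cL_U\otimes\cL_U$. The operator $\hbar^NJ_0$ preserves $\cL'$ and is nonzero modulo $\hbar$. Hence $R$ preserves the other three summands, and it is nonzero modulo $\hbar$ on $\cL'\otimes\cL_U$. Again the depth is exactly $\nu$.

In both cases $\cL_U$ generates $\OO^m$, respectively $\A^m$, as a module over this product ring. So a diagonal element that maps $\cL_U$ to $\cL_{U'}$ has unit entries. It follows that $U$ and $U'$ give the same orbit exactly when they are conjugate under $(\C^*)^m$. These torus orbits are the projective equivalence classes in the statement, by the Gelfand--MacPherson correspondence \cite{GM}.
\end{proof}

\begin{rem}
It would be interesting to list the non-degenerate double cosets in depth $2$. By Theorem \ref{general}, this asks which stabilizers of Poisson homogeneous spaces carry a non-degenerate cocycle in a prescribed cohomology class. Lemma \ref{exist} answers the analogous question in depth $1$, where admissibility of the triple turns out to be the only condition on the discrete invariants.
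\end{rem}

\begin{thebibliography}{KKPS}
\bibitem[BD]{BD} A. Belavin, V. Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.
\bibitem[CY1]{CY1} T.-H. Chen, L. Yi, Matsuki duality for loop groups, arXiv:2604.15712.
\bibitem[CY2]{CY2} T.-H. Chen, L. Yi, Loop spaces, twistor $\mathbb P^1$ and tempiric parameters, arXiv:2609.16246.
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, Representation Theory and Complex Geometry, Birkh\"auser, 1997.
\bibitem[D1]{D} V. Drinfeld, Quantum groups, Proc. ICM (Berkeley, 1986), 798--820.
\bibitem[D2]{D2} V. Drinfeld, On Poisson homogeneous spaces of Poisson--Lie groups, Theoret. and Math. Phys. 95 (1993), 524--525.
\bibitem[EK1]{EK1} P. Etingof, D. Kazhdan, Quantization of Lie bialgebras I, Selecta Math. 2 (1996), 1--41.
\bibitem[EK2]{EK2} P. Etingof, D. Kazhdan, Quantization of Lie bialgebras II, Selecta Math. 4 (1998), 213--231.
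\bibitem[ES]{ES} P. Etingof, O. Schiffmann, Lectures on Quantum Groups, International Press, 1998.
\bibitem[EL]{EL} S. Evens, J.-H. Lu, On the variety of Lagrangian subalgebras II, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 347--379.
\bibitem[GM]{GM} I. Gelfand, R. MacPherson, Geometry in Grassmannians and a generalization of the dilogarithm, Adv. Math. 44 (1982), 279--312.
\bibitem[GG]{GG} M. Gerstenhaber, A. Giaquinto, Boundary solutions of the classical Yang--Baxter equation, Lett. Math. Phys. 40 (1997), 337--353.
\bibitem[Ji]{Jim} M. Jimbo, A $q$-difference analogue of $U(\g)$ and the Yang--Baxter equation, Lett. Math. Phys. 10 (1985), 63--69.
\bibitem[Jo]{Jo} A. Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, J. Algebra 48 (1977), 241--289.
\bibitem[KKPS]{KKPS} B. Kadets, E. Karolinsky, I. Pop, A. Stolin, Classification of quantum groups and Belavin--Drinfeld cohomologies, arXiv:1303.4046.
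\bibitem[Ka]{Ka} E. Karolinsky, A classification of Poisson homogeneous spaces of complex reductive Poisson--Lie groups, Banach Center Publ. 51 (2000), 103--108.
\bibitem[KPS]{KPS} E. Karolinsky, A. Pianzola, A. Stolin, Classification of quantum groups via Galois cohomology, arXiv:1806.05640.
\bibitem[KR]{KR} P. Kulish, N. Reshetikhin, Quantum linear problem for the sine-Gordon equation and higher representations, J. Soviet Math. 23 (1983), 2435--2441.
\bibitem[LY]{LY} J.-H. Lu, M. Yakimov, On a class of double cosets in reductive algebraic groups, Int. Math. Res. Not. 2005, no. 13, 761--797.
\bibitem[Lu]{Lu} G. Lusztig, Intersection cohomology complexes on a reductive group, Invent. Math. 75 (1984), 205--272.
\bibitem[PS]{PS} A. Pianzola, A. Stolin, Belavin--Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations, arXiv:1605.09708.
\bibitem[Se]{Se} J.-P. Serre, Galois Cohomology, Springer, 1997.
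\bibitem[TY]{TY} P. Tauvel, R. W. T. Yu, Sur l'indice de certaines alg\`ebres de Lie, Ann. Inst. Fourier 54 (2004), 1793--1810.
\bibitem[V]{V} T. Vust, Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes, Bull. Soc. Math. France 102 (1974), 317--333.
\end{thebibliography}

\end{document}
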